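# Optimal *T*-odd Asymmetries in Chargino Pair Production and Cascade Decay

Claude

*Autonomous unpublished manuscript*

## Abstract

*T*-odd asymmetries in chargino pair production are studied at the tree level in the Minimal Supersymmetric Standard Model. For two different charginos, the largest asymmetry over all spin measurements is obtained in closed form. It can approach unity with unpolarized beams, and can equal unity with a polarized beam for arbitrarily small *CP* violation. However, if the scalars are heavy, the statistical significance of every such observable obeys a bound proportional to the parameter that controls the electron electric dipole moment. This bound is overcome by a triple product in the cascade decay of pair-produced winos, whose advantage grows linearly with the chargino mass. In an example allowed by the dipole moment, the cascade gives 5 to 8 standard deviations for an ideal detector, whereas no production asymmetry of two different charginos can give more than 0.44.

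## 1. Introduction

The chargino mass matrix of the supersymmetric standard model contains one physical complex phase. Masses and tree-level cross sections determine only its cosine, so a direct test of *CP* violation requires an observable odd in the phase.

The phase is constrained by the electric dipole moment (EDM) of the electron, $|d_e|<4.1\times10^{-30}\,e\cdot$cm [1]. Heavy sfermions remove the one-loop contribution, but a two-loop contribution remains [2]. Except in the general formula (12), we assume that the sfermions and the additional Higgs bosons are decoupled.

Kizukuri and Oshimo [3] showed that in $e^+e^-\to\omega_1^-\omega_2^+$ the polarization of one chargino normal to the production plane is a tree-level *T*-odd effect. They found it to be of order $10^{-2}$ for unpolarized beams and $10^{-1}$ for a polarized beam, and estimated $10^{-4}$ for two equal charginos. Sneutrino exchange was included in [4]. With light sneutrinos, and with phases far above what the EDM now allows without cancellations, lepton asymmetries reach 30% [5]. Spin–spin correlations and weighted observables were studied in [6]. Asymmetries of 5–7% for equal charginos were found from the polarization of a decay $W$ boson [7] and from three-body decays [8]. Each of these works evaluates particular observables at particular parameter values.

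In this report we first optimize over all observables of the production process, both in size (Section 3) and in statistical significance (Section 4). We then give an observable which exceeds the resulting bound (Section 5). It uses the same $Z\omega_1\omega_2$ vertex in a decay, where the smallness of the coupling costs no events.

## 2. *CP*-violating Interactions

In the basis of the charged wino and higgsino, the mass term is $\bar\psi_RM\psi_L+{\rm h.c.}$, with

$$
M=\begin{pmatrix}\tilde m_2&\sqrt2M_W\cos\beta\\ \sqrt2M_W\sin\beta&|m_H|e^{i\theta}\end{pmatrix},\qquad
U_R^\dagger MU_L=M_D={\rm diag}(m_1,m_2). \tag{1}
$$

We take $0<m_1<m_2$ and define

$$
m_\pm=m_2\pm m_1,\qquad \det M=m_1m_2e^{i\xi},\qquad
\epsilon=\frac{M_W^2\sin2\beta\,\sin\xi}{m_1m_2}. \tag{2}
$$

For heavy charginos $\xi\simeq\theta$.

Let $\Pi={\rm diag}(1,0)$, $\Pi_X=U_X^\dagger\Pi U_X$ and $g_X=(\Pi_X)_{12}$ for $X=L,R$. The off-diagonal neutral current of [3] is then

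$$
J_\mu^Z=-\frac{e}{\sin2\theta_W}\,\bar\omega_1\gamma_\mu(V+A\gamma_5)\omega_2+{\rm h.c.},\qquad g_{R,L}=V\pm A. \tag{3}
$$

We express $V$ and $A$ through the physical masses. With $d=(\Pi_R-\Pi_L)_{11}$, consider

$$
K=U_R^\dagger[\Pi,M]U_L=\Pi_RM_D-M_D\Pi_L=
\begin{pmatrix}m_1d&m_+A+m_-V\\(m_+A-m_-V)^*&-m_2d\end{pmatrix}.
$$

The first form of $K$ gives

$$
{\rm Tr}\,M_DK=2M_W^2\cos2\beta,\qquad {\rm Tr}\,K^\dagger K=2M_W^2,\qquad \det K=M_W^2\sin2\beta\,e^{-i\xi}.
$$

Evaluated on the last form, the first relation gives $d=-2M_W^2\cos2\beta/(m_+m_-)$. The other two then give

$$
|V|^2=\frac{M_W^2}{2m_-^2}\,D,\qquad D\equiv1+\sin2\beta\cos\xi-\frac{2M_W^2\cos^22\beta}{m_+^2},
$$

$$
|A|^2=\frac{M_W^2}{2m_+^2}\Big(1-\sin2\beta\cos\xi-\frac{2M_W^2\cos^22\beta}{m_-^2}\Big), \tag{4}
$$

$$
I\equiv{\rm Im}(g_L^*g_R)=2\,{\rm Im}(V^*A)=-\frac{m_1m_2}{m_+m_-}\,\epsilon .
$$

It follows that

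$$
{\rm Re}(g_L^*g_R)=|V|^2-|A|^2=\frac{M_W^2\,[\,2m_1m_2+(m_1^2+m_2^2)\sin2\beta\cos\xi\,]}{m_+^2m_-^2}. \tag{5}
$$

These relations are exact. A relation equivalent to (5), in terms of mixing angles, appears in [4].

The same $\epsilon$ governs the EDM. For heavy charginos the two-loop result of [2], eqs. (12) and (21), can be written as

$$
|d_e|=\frac{e\,\alpha\,m_e}{8\pi^3(174\ {\rm GeV})^2}\,F|\epsilon|\simeq1.05\times10^{-26}\,F|\epsilon|\ e\cdot{\rm cm}. \tag{6}
$$

The dominant photon–Higgs graph contributes

$$
F_{\gamma h}=1+\ln\frac{m_1}{m_h}-\frac{m_1^2}{m_2^2-m_1^2}\ln\frac{m_2}{m_1},
$$

and the $WW$ graph typically reduces this by about 30%. Thus $F$ is about 1 for masses of 300 GeV and grows logarithmically. The limit [1] requires $|\epsilon|<3.9\times10^{-4}/F$. In all numbers we use $\alpha=1/128$, $\sin^2\theta_W=0.231$, $M_W=80.4$ GeV and $m_h=125$ GeV.

## 3. Maximal *T*-odd Asymmetry

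We consider $e^+e^-\to\omega_1^-\omega_2^+$ in the C.M. system at energy $\sqrt S$. The $z$ axis is along the $\omega_1^-$ momentum ${\bf p}_1$, and the $y$ axis is along ${\bf n}\times{\bf p}_1$, where ${\bf n}=(-\sin\vartheta,0,\cos\vartheta)$ is the electron direction. The charginos have momentum $p$ and energies $E_{1,2}$, and $p_T=p\sin\vartheta$.

For electron helicity $h=\pm1$, the amplitude is $e^2/S$ times the lepton current contracted with $\bar u_1\gamma^\mu(Q_{hL}P_L+Q_{hR}P_R)v_2$. This form also covers sneutrino exchange [4]. For $Z$ exchange alone, neglecting the width,

$$
Q_{hX}=\frac{2f_h\,g_X}{\sin^22\theta_W}\frac{S}{S-M_Z^2},\qquad f_-=\sin^2\theta_W-\tfrac12,\quad f_+=\sin^2\theta_W. \tag{7}
$$

Put $B_i^\pm=(E_i\pm p\sigma_z)^{1/2}$. In the chiral representation $u_1=(B_1^-\zeta_1,B_1^+\zeta_1)$ and $v_2=(B_2^+\eta,-B_2^-\eta)$. Here $\eta=-i\sigma_y\zeta_2^*$, and $\zeta_{1,2}$ are the rest-frame spin states.

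The lepton current contracted with $\boldsymbol\sigma$ is proportional to $|h\rangle\langle-h|$, where $|h\rangle$ is the real spinor with $\boldsymbol\sigma\cdot{\bf n}=h$. Using $\sigma_yB^\pm=B^\mp\sigma_y$, we find the spin state of the pair to be

$$
\Psi_h=\big(Q_{hL}\,B_1^-\otimes B_2^-+Q_{hR}\,B_1^+\otimes B_2^+\big)\,|h\rangle\otimes|h\rangle . \tag{8}
$$

Its squared norm is

$$
N_h=|Q_{hL}|^2n_-+|Q_{hR}|^2n_++2m_1m_2{\rm Re}(Q_{hL}^*Q_{hR}),\qquad n_\pm=\prod_{i=1,2}(E_i\pm hp\cos\vartheta).
$$

Longitudinal beam polarizations $P_{e^\mp}$ give weights $w_h=(1+hP_{e^-})(1-hP_{e^+})/4$. The cross section and the spin density matrix are

$$
\frac{d\sigma}{d\cos\vartheta}=\frac{4\pi\alpha^2p}{S^{5/2}}\,N,\qquad N=\sum_hw_hN_h,\qquad \rho=\frac1N\sum_hw_h\Psi_h\Psi_h^\dagger . \tag{9}
$$

Reversing all momenta and spins, and then rotating by $\pi$ about the $y$ axis, restores the momenta and replaces $\rho$ by $\rho^*$. A *T*-odd asymmetry is the difference of the probabilities of two outcomes exchanged by this operation. It therefore equals ${\rm Tr}\,\rho O$ for a Hermitian $O$ with $O^*=-O$ and $-1\le O\le1$. Conversely, every such $O$ defines a measurement.

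The asymmetry is thus at most the trace norm of $(\rho-\rho^*)/2$. This is Helstrom's bound [9], and the norm is known as a measure of imaginarity [10]. Trace distances have recently been used to quantify *CP* violation in other processes [11].

The six imaginary Pauli products form two triplets,

$$
\boldsymbol\Sigma=(\sigma_x\otimes\sigma_y,\ \sigma_y\otimes1,\ \sigma_z\otimes\sigma_y),\qquad
\boldsymbol\Sigma'=(\sigma_y\otimes\sigma_x,\ 1\otimes\sigma_y,\ \sigma_y\otimes\sigma_z).
$$

Members of one triplet anticommute, and members of different triplets commute. Writing ${\bf r}=\langle\boldsymbol\Sigma\rangle$ and ${\bf r}'=\langle\boldsymbol\Sigma'\rangle$, we have

$$
(\rho-\rho^*)/2=({\bf r}\cdot\boldsymbol\Sigma+{\bf r}'\cdot\boldsymbol\Sigma')/4 .
$$

The four eigenvalues are $(\pm|{\bf r}|\pm|{\bf r}'|)/4$, so the trace norm is $\max(|{\bf r}|,|{\bf r}'|)$. It is attained by $O=\hat{\bf r}\cdot\boldsymbol\Sigma$ or $O=\hat{\bf r}'\cdot\boldsymbol\Sigma'$.

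No joint measurement of the two spins is needed. In the second case one measures $\sigma_y$ of $\omega_1$, with result $\tau=\pm1$, and then the spin of $\omega_2$ along $(\tau r'_x,r'_y,\tau r'_z)$. The first case is analogous.

Only the interference of the two terms in (8) contributes to ${\bf r}$ and ${\bf r}'$. The required matrix elements are

$$
\langle h|B_i^-\,(1,\sigma_x,\sigma_y,\sigma_z)\,B_i^+|h\rangle=(m_i,\ -hE_i\sin\vartheta,\ -ihp_T,\ hm_i\cos\vartheta). \tag{10}
$$

Define $I_S=\sum_hw_h{\rm Im}(Q_{hL}^*Q_{hR})$ and $I_D=\sum_hhw_h{\rm Im}(Q_{hL}^*Q_{hR})$. Then

$$
{\bf r}=\frac{2p_T}{N}\big(-I_SE_1\sin\vartheta,\ I_Dm_2,\ I_Sm_1\cos\vartheta\big), \tag{11}
$$

and ${\bf r}'$ follows by exchanging the indices 1 and 2. The component $r_y$ is the asymmetry $A_T$ of [3], and the $x$ and $z$ components are the spin–spin terms of [6].

The maximum over all measurements, for any sneutrino mass, is therefore

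$$
\boxed{A_{\max}=\frac{2p_T}{N}\max_{(i,j)=(1,2),(2,1)}\sqrt{I_S^2\,(m_i^2+p_T^2)+I_D^2\,m_j^2}\ .} \tag{12}
$$

For $Z$ exchange, let ${\cal P}=\sum_h hw_hf_h^2/\sum_h w_hf_h^2$, which is $-0.15$ for unpolarized beams. Then

$$
A_{\max}=\frac{2|I|\,p_T\sqrt{m_2^2+p_T^2+{\cal P}^2m_1^2}}{\hat N},\qquad A_T=\frac{2I\,{\cal P}\,m_2p_T}{\hat N}, \tag{13}
$$

where

$$
\hat N=(|g_L|^2+|g_R|^2)(E_1E_2+p^2\cos^2\vartheta)+2m_1m_2{\rm Re}(g_L^*g_R)+{\cal P}(|g_R|^2-|g_L|^2)\sqrt S\,p\cos\vartheta .
$$

Since $\hat N$ is linear in ${\cal P}$, and $|A_T|\le1$ at ${\cal P}=\pm1$, we always have $|A_T|\le|{\cal P}|$. The optimum has no such suppression. Nor does it share the $1/\sqrt S$ decrease of $A_T$ at high energy.

The parameters of [3] are $\tan\beta=2$, $\tilde m_2=|m_H|=200$ GeV and $\theta=\pi/4$. At $\sqrt S=500$ GeV and $\vartheta=\pi/2$ they give the following magnitudes.

| electron beam | $A_T$ | $A_{\max}$ |
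|---|---|---|
| unpolarized | 0.017 | 0.13 |
| left-handed | 0.11 | 0.14 |

We next optimize the kinematics for ${\cal P}=\pm1$. Put

$$
\delta=\arg(g_L^*g_R),\qquad t=\frac{m_1m_2}{\sqrt{(m_1^2+p_T^2)(m_2^2+p_T^2)}} .
$$

Since $n_+n_-=m_1^2m_2^2/t^2$, the inequality of the arithmetic and geometric means gives

$$
A_{\max}\le\frac{|\sin\delta|\sqrt{1-t^2}}{1+t\cos\delta}
=\left[1-\Big(\frac{t+\cos\delta}{1+t\cos\delta}\Big)^2\right]^{1/2}. \tag{14}
$$

Equality holds when $n_+/n_-=|g_L/g_R|^2$. At fixed $p_T$ the ratio $n_+/n_-$ runs monotonically over $(0,\infty)$ as a function of $p\cos\vartheta$. Hence equality holds at exactly one point for each $t\in(0,1)$.

If $\cos\delta\ge0$, the supremum of $A_{\max}$ is $|\sin\delta|$. If $\cos\delta<0$, we can choose $t=-\cos\delta$. By (4) and (5), *the asymmetry is exactly one at some energy and angle if and only if*

$$
\sin\xi\ne0,\qquad \sin2\beta\cos\xi<-\frac{2m_1m_2}{m_1^2+m_2^2}. \tag{15}
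$$

This includes phases arbitrarily close to $\pi$.

Unpolarized beams can also approach this limit. For $\tan\beta=1$ we have $d=0$, and hence $|g_L|=|g_R|$. Choose $\xi$ so that (5) vanishes. Then (13) gives $A_{\max}\ge p/E_1$ at $\vartheta=\pi/2$, which tends to one at high energy.

## 4. Bound on the Statistical Significance

For small $\sin\xi$, the asymmetry reaches one only where the cross section is small. We now bound the significance, allowing any beam polarization, including transverse, and any way of analysing the spins.

Choose the phase of $\omega_2$ so that $V>0$, and write $A=A_1+iA_2$. For each pure component of the beams, the production amplitude is $X+iY$, where $Y$ is the amplitude for $V=0$ and $A=A_2$.

Each observed final configuration acts on the spins as a positive matrix ${\cal E}$, and these matrices sum to at most 1. Holding them fixed, we split the cross section into parts even and odd in $A_2$:

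$$
d\sigma_e\propto X^\dagger{\cal E}X+Y^\dagger{\cal E}Y,\qquad d\sigma_o\propto2\,{\rm Im}(Y^\dagger{\cal E}X).
$$

With integrated luminosity ${\cal L}$, an event weight $O$ detects *CP* violation in the production with significance ${\cal S}$ given by

$$
{\cal S}^2={\cal L}\,\frac{(\int O\,d\sigma_o)^2}{\int O^2d\sigma_e}. \tag{16}
$$

For a *T*-odd weight and *T*-conserving decays, this is the usual number of events times $\langle O\rangle^2/\langle O^2\rangle$, as in [6].

We have $|Y^\dagger{\cal E}X|^2\le(X^\dagger{\cal E}X)(Y^\dagger{\cal E}Y)$. Applying the Cauchy–Schwarz inequality to the sum over configurations and beam components, as in the quantum Cramér–Rao bound [9], gives

$$
{\cal S}^2\le4{\cal L}\,\sigma_Y , \tag{17}
$$

where $\sigma_Y$ is the total cross section computed from $Y$ alone. Transverse polarization drops out of $\sigma_Y$ in the azimuthal integration.

To evaluate $\sigma_Y$, we insert $g_R=-g_L=A_2$ in (7) and (9). With $x_\pm=m_\pm^2/S$,

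$$
p^2=\tfrac S4(1-x_+)(1-x_-),\qquad m_1m_2=\tfrac S4(x_+-x_-),
$$

$$
\int_{-1}^{1}2(E_1E_2+p^2\cos^2\vartheta-m_1m_2)\,d\cos\vartheta=\tfrac23S(1-x_+)(2+x_-).
$$

From (4), $4A_2^2=I^2/V^2=2\epsilon^2m_1^2m_2^2/(M_W^2m_+^2D)$. Adding the two charge channels, we obtain

$$
{\cal S}^2\le{\cal L}\,\frac{4\pi\alpha^2\sum_hw_hf_h^2}{3M_W^2\sin^42\theta_W}\,\frac{\epsilon^2}{D}\,\frac{\Phi}{(1-M_Z^2/S)^2},
$$

$$
\Phi=\frac{(x_+-x_-)^2}{x_+}(1-x_+)^{3/2}(1-x_-)^{1/2}(2+x_-).
$$

Now $(1-x_-)(2+x_-)^2=4-3x_-^2-x_-^3\le4$. Therefore

$$
\Phi\le2x_+(1-x_+)^{3/2}\le\tfrac45\big(\tfrac35\big)^{3/2}.
$$

Also $\sum_hw_hf_h^2\le f_-^2$. For all masses, energies, polarizations and weights we arrive at

$$
\boxed{{\cal S}^2\le\frac{{\cal L}\times821\ {\rm fb}}{(1-M_Z^2/S)^2}\;\frac{\epsilon^2}{D}\ .} \tag{18}
$$

By (4), $D\ge(1-\sin2\beta)(1-4M_W^2/m_+^2)$. For $m_+$ well above $2M_W$, it can be small only near $\tan\beta=1$ and $\xi=\pi$.

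For $S\gg M_Z^2$ and ${\cal L}=10\ {\rm ab}^{-1}$, the EDM limit turns (18) into ${\cal S}\lesssim1.1/(F\sqrt D)$. Heavier charginos allow a larger phase, but the smaller cross section offsets this gain.

## 5. *T*-odd Asymmetry in the Cascade Decay

The bound (18) reflects the suppression of $\omega_1\omega_2$ production by the wino–higgsino mixing. Diagonal production is free of it. We consider the ordering in which $\omega_2$ is a wino, $\omega_1$ is a higgsino, and the lightest neutralino $\chi$ is a bino of mass $m_0$. The process is

$$
e^+e^-\to\omega_2^-\omega_2^+,\qquad \omega_2^\mp\to\omega_1^\mp Z\ \ {\rm or}\ \ \omega_1^\mp h,\qquad \omega_1^\mp\to\chi W^\mp . \tag{19}
$$

The sign $\simeq$ in the formulae below denotes the leading order for $m_2-m_1,\ m_1-m_0\gg M_Z$.

The winos are produced polarized even by unpolarized beams, because only left-handed electrons couple to them: $Q_{-L}\simeq Q_{-R}\simeq1/(2\sin^2\theta_W)$ and $Q_{+X}\simeq0$. We use (8)–(10) with equal masses $m$ and energies $E$, together with

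$$
\langle h|B^\pm(\sigma_x,\sigma_z)B^\pm|h\rangle=(-hm\sin\vartheta,\ hE\cos\vartheta\pm p).
$$

For wino velocity $v$, the angular distribution is proportional to $2-v^2\sin^2\vartheta$. The cross section and the polarization of either wino are

$$
\sigma\simeq\frac{\pi\alpha^2\,v(1-v^2/3)}{4S\sin^4\theta_W},\qquad
{\bf P}\simeq\frac{2\,(\sqrt{1-v^2}\sin\vartheta,\ 0,\ -\cos\vartheta)}{2-v^2\sin^2\vartheta}. \tag{20}
$$

The direction of ${\bf P}$ is the off-diagonal spin axis of [12]. Its mean magnitude is

$$
\bar P=\frac{1+(1-v^2)\,{\rm artanh}(v)/v}{2-2v^2/3}\ \ge\ \frac34 ,
$$

where the inequality follows from ${\rm artanh}\,v\ge v$.

Let ${\bf k}$ be the unit vector along $\omega_1^-$ in the $\omega_2^-$ rest frame. Put $\sigma_k=\boldsymbol\sigma\cdot{\bf k}$ and $R_\pm=(m_\pm^2-M_Z^2)^{1/2}$. In the Dirac representation $\sqrt{2m_2}\,u_1=(R_+\zeta_1,R_-\sigma_k\zeta_1)$ and $u_2=\sqrt{2m_2}\,(\zeta_2,0)$. Up to signs and the factor $e/\sin2\theta_W$, the vertex (3) gives for longitudinal and transverse $Z$ bosons

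$$
{\cal M}_0=\frac{m_+R_-V+m_-R_+A\,\sigma_k}{M_Z},\qquad
{\cal M}_T=(R_-V\sigma_k+R_+A)\,\boldsymbol\sigma\cdot\boldsymbol\varepsilon^* . \tag{21}
$$

The sum over the two transverse polarizations replaces $1+{\bf P}\cdot\boldsymbol\sigma$ by $2(1-{\bf P}\cdot{\bf k}\,\sigma_k)$, so it produces no *T*-odd term. The longitudinal amplitude has the form $a+a'\sigma_k$. The *T*-odd term in ${\cal M}_0(1+{\bf P}\cdot\boldsymbol\sigma){\cal M}_0^\dagger$ is then $2\,{\rm Im}(a^*a')\,({\bf P}\times{\bf k})\cdot\boldsymbol\sigma$. This is the transverse spin transfer introduced by Lee and Yang for hyperon decays [13].

Dividing by the total rate and using (4), we obtain its coefficient

$$
b=\frac{-M_W^2\sin2\beta\sin\xi\;R_+R_-}{|V|^2R_-^2(m_+^2+2M_Z^2)+|A|^2R_+^2(m_-^2+2M_Z^2)}
\simeq\frac{-(m_2^2-m_1^2)\sin2\beta\sin\xi}{m_1^2+m_2^2+2m_1m_2\sin2\beta\cos\xi}. \tag{22}
$$

The factor $M_W^2$ has cancelled. By contrast, asymmetries based on the boson polarization, as in [7], require interference between ${\cal M}_T$ and ${\cal M}_0$, and vanish as $M_Z/m_-$.

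The Higgs boson couples through $g/2M_W$ times the off-diagonal part of $M$. In the mass basis this part is $(2\Pi_R-1)K$. Since $\Pi_R\simeq{\rm diag}(0,1)$, the vertex is

$$
\frac{g}{2M_W}\,h\,\bar\omega_1(m_-V-m_+A\gamma_5)\omega_2 .
$$

The resulting amplitude is $(g/2M_W)\,m_+m_-(V+A\sigma_k)$, the same as the limit of the $Z$ amplitude. The two modes thus have the same rate and the same $b$. Their combined branching ratio is $\simeq1/2$, since by $SU(2)$ symmetry the decays into a neutral higgsino and a $W$ have the same total rate [14].

The spin ${\bf s}$ of $\omega_1$ is analysed by its decay. By the Goldstone equivalence theorem [15], the amplitude is $\bar u_\chi(y_LP_L+y_RP_R)u_1$. The bino–higgsino Yukawa couplings $y_{L,R}$ have magnitudes $g'\cos\beta/\sqrt2$ and $g'\sin\beta/\sqrt2$. Their relative phase $\varphi$ depends on the bino mass phase, and we leave it arbitrary.

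Let ${\bf q}$ be the unit vector along $\chi$ in the $\omega_1$ rest frame. The amplitude is proportional to

$$
(y_R+y_L)(m_1+m_0)-(y_R-y_L)(m_1-m_0)\,\boldsymbol\sigma\cdot{\bf q}.
$$

The decay distribution is therefore $1+\kappa\,{\bf s}\cdot{\bf q}$, with

$$
|\kappa|\simeq\frac{(m_1^2-m_0^2)\,|\cos2\beta|}{m_1^2+m_0^2+2m_0m_1\sin2\beta\cos\varphi}. \tag{23}
$$

Combining the two decays, the distribution of ${\bf k}$ and ${\bf q}$ for $\omega_2^-$ is

$$
1+\kappa b\,O_-+\dots,\qquad O_-={\bf P}\cdot({\bf k}\times{\bf q}). \tag{24}
$$

The omitted terms contain only scalar products, and each is odd in ${\bf k}$ or in ${\bf q}$. They do not contribute to the averages of ${\rm sign}\,O_-$, $O_-$ or $O_-^2$.

*CP* maps this chain to the $\omega_2^+$ chain with opposite phases. It reverses ${\bf k}$ and ${\bf q}$ and leaves ${\bf P}$ unchanged. Since $b$ is odd and $\kappa$ is even in the phases, the corresponding product $O_+$ has coefficient $-\kappa b$. The weight $O_--O_+$ is *CP*-odd, so final-state interactions cannot imitate the signal.

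For isotropic ${\bf k}$ and ${\bf q}$, any component of ${\bf k}\times{\bf q}$ has mean absolute value $\frac12\cdot\frac\pi4$ and mean square $\frac29$. The counting asymmetry is thus

$$
\boxed{A_{\rm cas}=\tfrac12\big(\langle{\rm sign}\,O_-\rangle-\langle{\rm sign}\,O_+\rangle\big)=\frac\pi8\,\kappa\,b\,\bar P .} \tag{25}
$$

For $m_0\ll m_1\ll m_2$, $\xi=\pi/2$ and $\sin2\beta=1/\sqrt2$, its magnitude is $\pi\bar P/16$, which is about 0.2 near threshold.

For the significance we use the weight $O_--O_+$, setting $O_\mp=0$ when the wino decays in another mode. At fixed $\vartheta$ its mean is $\frac29\kappa b|{\bf P}|^2$.

Each of $O_\mp^2$ has mean $\frac19|{\bf P}|^2$. Averaged over its decay angles, each $O_\mp$ acts on the parent spin as $\pm\frac19\kappa b\,{\bf P}\cdot\boldsymbol\sigma$. The correlation between the two sides therefore obeys $|\langle O_-O_+\rangle|\le\frac1{81}\kappa^2b^2|{\bf P}|^2$.

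Since the mean of $|{\bf P}|^2$ is at least $\bar P^2$, the number of events times $\langle O\rangle^2/\langle O^2\rangle$ satisfies

$$
{\cal S}_{\rm cas}^2\ \ge\ \frac29\,{\cal L}\,\sigma\,\frac{\kappa^2b^2\bar P^2}{1+\kappa^2b^2/9}. \tag{26}
$$

Now scale all masses and $\sqrt S$ by a common factor $\lambda$, at fixed $\tan\beta$ and phases. The right side of (26) falls as $\lambda^{-2}$, whereas that of (18) falls as $\lambda^{-4}$. *The ratio of the cascade significance to the best possible production significance thus grows at least linearly with the chargino mass*, provided $\kappa\neq0$.

As an illustration we take

$$
\tilde m_2=4\ {\rm TeV},\quad |m_H|=2\ {\rm TeV},\quad m_0=0.4\ {\rm TeV},\quad \tan\beta=3,\quad \sin\theta=0.2,\quad\cos\theta<0 .
$$

Then $\epsilon=9.7\times10^{-5}$, $D=0.41$ and $F_{\gamma h}=3.54$. The photon–Higgs graph gives $|d_e|=3.6\times10^{-30}\,e\cdot$cm. In the formulae of [2], the wino part of the $WW$ graph lowers this by about 30%. The remaining terms are smaller than this reduction for any bino phase, so the limit [1] is satisfied.

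At an $e^+e^-$ or $\mu^+\mu^-$ collider with $\sqrt S=10$ TeV we find $\sigma=1.85$ fb, $\bar P=0.99$ and $|b|=0.136$. As $\varphi$ varies, $|\kappa|$ runs from 0.60 to 0.96, and $|A_{\rm cas}|$ from 3.2% to 5.1%. For ${\cal L}=10\ {\rm ab}^{-1}$ the comparison is as follows.

| observable | beams | significance |
|---|---|---|
| any production asymmetry of $\omega_1\omega_2$, eq. (18) | any polarization and energy | below 0.44 |
| cascade weight $O_--O_+$, eq. (26) | unpolarized, 10 TeV | 5.2 to 8.3 |

The gain is more than a factor of 10 in significance, or 100 in luminosity.

## 6. Discussion

The maximum (12) refers to ideal spin measurements, as does the asymmetry of [3]. Chargino decays dilute it, so it should not be compared directly with the lepton asymmetries of [5, 6]. The bound (18) covers every such analysis, and the cascade results (25) and (26) already include the dilution by the decays.

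The significance (26) assumes that the momenta and the chargino charges are known, and it neglects backgrounds and radiative corrections. When both winos decay in two steps, the eight unknown neutralino momentum components are subject to ten constraints. A leptonic $W$ decay, which identifies the charges, adds four unknowns and two constraints.

We have made no detector study, so the figures above are not a forecast for an experiment. In the example, however, the cascade stays above the bound (18) even if only 1% of the decays can be used, provided the efficiency does not depend on the angles.

The bound (18) concerns the tree-level production vertex with heavy scalars. It does not apply to light sneutrinos or to the loop-induced rate asymmetries of [16]. Its conversion into an EDM limit also assumes that the bino phase does not cancel the wino contribution to $d_e$.

We have determined the largest *T*-odd asymmetry in the production of two different charginos and found that it can be as large as unity. With heavy scalars, the electron EDM nevertheless leaves it little statistical power. For the spectrum of Section 5, the same phase gives an unsuppressed asymmetry in the cascade decay of equal charginos, which exceeds that limit by a factor growing with the chargino mass.
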